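\documentclass[amsmath,amssymb,twocolumn,prl]{revtex4}

\newcommand{\tR}{\tau_{\rm R}}
\newcommand{\tN}{\tau_{\rm N}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Frozen stresses and metastability limit in supercooled liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elastic stresses can remove the kinetic spinodal of a supercooled liquid, the temperature below which the crystal nucleation time $\tN$ is shorter than the relaxation time $\tR$. The existing criterion rests on a self-consistent ansatz that omits stress fluctuations. We include these fluctuations in classical nucleation theory and obtain $\tN$ in closed form, exactly to logarithmic accuracy at large barriers, for any elastic coupling, relaxation time and sample volume. A spinodal exists if and only if the ratio $\lambda$ of misfit energy to maximum thermodynamic drive is smaller than $\lambda_c=1$, rather than the value $1.58$ predicted for a Maxwell liquid. For $\lambda\ge1$ a small sample has $\tN/\tR\sim\exp(\Delta G_0/k_{\rm B}T)$, where $\Delta G_0$ is the stress-free barrier, while the ansatz gives a ratio of order one at low temperature. For $\lambda<1$ we find the spinodal time as a function of volume.
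\end{abstract}

\maketitle

The equilibrium properties of a supercooled liquid can be measured only on times longer than its relaxation time $\tR$ and shorter than the nucleation time $\tN$ of the crystal. Kauzmann suggested that this window closes on cooling, at what is now called the {\it kinetic spinodal}, before the entropy crisis at $T_{\rm k}$ is reached \cite{kauzmann}. If the kinetic prefactor of $\tN$ were $\tR$ itself \cite{turnbull}, the window would stay open in a small sample. However, diffusion becomes much faster than viscous flow at low temperature, and nucleation may then overtake relaxation \cite{tanaka,saika}. When does the window survive, and how wide is it?

Cavagna, Attanasi and Lorenzana (CAL) looked for the answer in viscoelasticity \cite{cal,pedestrians}. Building on Schmelzer and coworkers \cite{schmelzer}, they added to the barrier a misfit energy that decays in time, and evaluated it at $t=\tN$. They found that the spinodal disappears above a critical elastic coupling. A lattice model later confirmed that elasticity lowers the spinodal, but it did not include stress relaxation \cite{lattice}. Two problems remain. The choice $t=\tN$ is an ansatz. Moreover, even above the critical coupling it gives a ratio $\tN/\tR$ of order one near $T_{\rm k}$, which leaves hardly any window at all.

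The missing ingredient is {\it stress fluctuations}. A liquid that relaxes stress slowly also carries slow thermal stresses, and in rare places these make room for the nucleus in advance. Dyre has discussed the average effect of frozen stresses on crystallites \cite{dyre}, and glassy heterogeneity is central to the random first order theory of devitrification \cite{wolynes}. Karpov and Oxtoby showed by the optimum fluctuation method that rare regions control nucleation in static disorder \cite{karpov}, and such regions make the rate depend on sample size \cite{sear,yao}. In chemical kinetics, a slow coordinate is known to gate a reaction and to divert it from the saddle point \cite{gating}. We use both ideas. Here, however, the disorder is a whole field, its strength is tied to the misfit energy by detailed balance, and it relaxes around the growing nucleus.

We shall solve this problem with no closure assumption in the limit of large barriers. The solution corrects the critical coupling, and it shows that above this coupling the window of a small sample is {\it exponentially} wide.

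In three dimensions, classical nucleation theory (CNT) without stress gives the barrier $\Delta G_0=16\pi\sigma^3/3\,\delta G^2$, where $\sigma$ is the surface tension and $\delta G$ the drive per unit volume. A volume misfit $\varepsilon$ in an unrelaxed medium costs an energy density
\begin{equation}
E=\frac{2KG_\infty\,\varepsilon^2}{3K+4G_\infty}\ ,
\end{equation}
where the bulk and shear moduli $K$ and $G_\infty$ are taken equal in the two phases, as in \cite{cal}. Let $\tau_0\le\tR$ be the time for attachment to the nucleus. Our parameters are
\begin{equation}
N=\frac{\Delta G_0}{k_{\rm B}T}\ ,\quad
\ell=\frac{E}{\delta G}>0\ ,\quad
y=\frac1N\log\frac{\tR}{\tau_0}\ .
\end{equation}
The drive is largest at $T_{\rm k}$, where $y$ diverges. We write $g(T)=\delta G(T)/\delta G(T_{\rm k})\le1$ and $\ell=\lambda/g$, so that $\lambda$ is the coupling of CAL. Their equation reads
\begin{equation}
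\log(\tN/\tau_0)=N\,[1-\ell f(\tN/\tR)]^{-2}\ ,
\label{cal}
\end{equation}
with $f(t)=(1-e^{-t})/t$ for a Maxwell liquid, and it gives $\lambda_c=1/f(1)\simeq1.58$.

To go beyond (\ref{cal}) we keep the viscous strain as a variable. Let $\chi$ be $1$ in the crystal and $0$ outside, $e$ the strain, $e^{D}$ its traceless part, and $\gamma$ the traceless viscous strain. The elastic energy density is $\frac K2({\rm tr}\,e-\varepsilon\chi)^2+G_\infty|e^{D}-\gamma|^2$. In each Fourier mode, only the longitudinal strain $\theta$ and one component of $\gamma$ couple to $\chi$. Writing this component as $\varepsilon u\,(\hat k\hat k-\frac13)$, their energy is
\begin{equation}
\tfrac12K\,|\theta-\varepsilon\chi|^2+\tfrac23G_\infty|\theta-\varepsilon u|^2\ .
\end{equation}
Integrating out the fast variable $\theta$ leaves $E|\chi-u|^2$. The coefficient does not depend on $k$, so the elastic energy is {\it local} and equals $E\int(\chi-u)^2d^3r$. For $u=0$ this is the Bitter-Crum theorem \cite{fratzl}. Maxwell's law $\dot\gamma=(e^D-\gamma)/\tau_{\rm M}$ becomes $\dot u=(\chi-u)/\tR$, with $\tR=\tau_{\rm M}(1+4G_\infty/3K)$, and thermal noise must be added to it.

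As in CNT, we consider a spherical nucleus at a given site. We measure its volume $v$ in units of the stress-free critical volume, and energies in units of $\Delta G_0$. Labelling each sphere around the site by the volume $w$ it encloses, the free energy is
\begin{equation}
H(v,u)=F(v)+2\ell\int[\chi_v(w)-u(w)]^2\,dw\ ,
\label{H}
\end{equation}
where $F(v)=3v^{2/3}-2v$ and $\chi_v$ is the indicator of $[0,v]$. We divide a cell of volume $L\gg1$ into shells of volume $1/N$, and $u$ takes a value $u_i$ in each. The nucleus gains or loses a shell at rate $\tau_0^{-1}\min(1,e^{-N\Delta H})$, while
\begin{equation}
du_i=(\chi_i-u_i)\,dt/\tR+dW_i/\sqrt{2\ell\tR}\ ,
\label{ou}
\end{equation}
with independent Wiener processes $W_i$. This dynamics obeys detailed balance with respect to $\pi\propto e^{-NH}$. We normalize $\pi$ so that its part $\nu$ at $v=0$ has unit mass. The total weight of size $v$ is then $\pi_v=e^{-NF(v)}$, the stress-free value. The initial state is $\nu$, the equilibrated liquid. We call $\tN$ the first time at which $v=L$, so that nuclei which redissolve are not counted, and $P(t)$ the probability that $\tN\le t$.

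How much can a frozen stress help the nucleus? We set
\begin{equation}
m=1-\ell\ ,\quad n=1+\ell\ ,\quad u_*(w)=\frac{w^{-1/3}-m}{2\ell}\ ,
\end{equation}
so that $\partial_vH=4\ell\,[u_*(v)-u(v)]$. For $\ell<1$ and $1/n\le\rho\le1/m$, let $u_\rho$ be $u_*$ clipped to the interval $[0,u_*(\rho^3)]$. In this field $H$ rises by $\rho^2$ between $v=0$ and $v=\rho^3$, is flat up to $v=m^{-3}$, and then falls. The cost of preparing the field is
\begin{equation}
I(\rho)=H(0,u_\rho)=\frac{(1-m\rho)^2}{2\ell m}\ .
\end{equation}
Crossing within a time $\tau_0e^{Nx}$ should then cost $I(\rho)+(\rho^2-x)_+$, where $z_+=\max(z,0)$. The minimum is at $\rho=\rho(x)$, defined as $\sqrt x$ clipped to $[1/n,1/m]$, and it equals
\begin{equation}
\Phi(x)=\begin{cases}
\dfrac{1}{1-\ell^2}-x\ , & 0\le x\le n^{-2}\ ,\\[2.5mm]
\dfrac{(1-m\sqrt x)^2}{2\ell m}\ , & n^{-2}\le x\le m^{-2}\ ,\\[2.5mm]
0\ , & x\ge m^{-2}\ .
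\end{cases}
\label{Phi}
\end{equation}
For $\ell\ge1$ we set $\Phi=\infty$. The reason is that, by Schwarz's inequality, fields with bounded $\int u^2$ give
\begin{equation}
H(L,u)=3L^{2/3}-2mL+O(\sqrt L)\ ,
\label{largeL}
\end{equation}
which tends to $+\infty$ for $\ell\ge1$, and to $-\infty$ for $\ell<1$.

On times longer than $\tR$ two routes suggest themselves. The nucleus can wait for a favourable field, with one trial per relaxation time, or it can creep over the stress-free barrier $F(1)=1$ while the liquid flows around it. Our central result is that nothing does better. For $x>0$, as $N\to\infty$ and then $L\to\infty$, we have $-N^{-1}\log P(\tau_0e^{Nx})\to\Psi(x)$, with
\begin{equation}
\Psi(x)=\begin{cases}
\Phi(x)\ , & x<y\ ,\\
\big(y+\min\{1,\Phi(y)\}-x\big)_+\ , & x>y\ .
\end{cases}
\label{main}
\end{equation}
Moreover, $P\to1$ for $x$ beyond the point where $\Psi$ first vanishes. We prove this in three steps: an inequality on the landscape $H$, an upper bound on $P$, and a matching lower bound.

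The first step is the {\it landscape inequality}. It rules out mixed routes, in which the nucleus creeps to a size $a$, jumps at fixed $u$ to a size $b$, and then creeps again. Let $0\le a\le1\le b$, and suppose that
\begin{equation}
\begin{gathered}
H(a,u)\le c\ ,\qquad H(b,u)\le c\ ,\\
H(v,u)\le c+y\quad\text{for }a\le v\le b\ .
\end{gathered}
\label{pass}
\end{equation}
We claim that
\begin{equation}
c\ge\min\{1,\Phi(y)\}\ .
\label{land}
\end{equation}

We may assume $c<1$, so that $a<1<b$. Write $1-F=\psi^2$, with $\psi=(r-1)\sqrt{1+2r}$ and $r=v^{1/3}$. The first line of (\ref{pass}) and the triangle inequality for $\chi_a$, $u$ and $\chi_b$ give
\begin{equation}
2\ell<\frac{[\psi(b)-\psi(a)]^2}{b-a}\ .
\label{tri}
\end{equation}
Since $\psi'=(v^{2/3}+2v)^{-1/2}\le(2v)^{-1/2}$, the r.h.s.\ is at most $2(\sqrt b-\sqrt a)^2/(b-a)\le2(b-a)/(b+a)$. Since $\psi$ is increasing and concave, the r.h.s.\ is also at most its value at $a=0$. That value does not exceed $2-b^{-1/3}$, because $\psi(b)\le b^{2/3}-1$. Therefore
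\begin{equation}
\ell<1\ ,\qquad mb>na\ ,\qquad m\,b^{1/3}>1/2\ .
\label{long}
\end{equation}
This already proves (\ref{land}) for $\ell\ge1$.

For $\ell<1$ we average $H$ over a random size $v\in[a,b]$. If $\xi(w)$ is the probability that $v>w$, then
\begin{equation}
\begin{split}
\langle H\rangle&=\int\big[F'\xi+2\ell\xi(1-\xi)+2\ell(u-\xi)^2\big]\,dw\\
&\ge2\ell\int\xi\,(2u_*-\xi)\,dw\ .
\end{split}
\label{dual}
\end{equation}
Choose $1/n\le\rho_1\le\rho_2\le1/m$ with $a\le\rho_1^3$ and $\rho_2^3\le b$. Set $q=q(\rho_1)=1-u_*(\rho_1^3)$ and $p=u_*(\rho_2^3)$, and on $[a,b)$ let $\xi$ be $u_*$ clipped to $[p,1-q]$. This distribution puts weight $q$ on $a$ and weight $p$ on $b$, so $\langle H\rangle\le c+(1-p-q)y$. The last expression in (\ref{dual}) is elementary. It equals $1/mn-q\Delta_1-p\Delta_2$, where
\begin{equation}
\begin{split}
\Delta_1&=na+a/\rho_1+\rho_1/n-3a^{2/3}\ ,\\
\Delta_2&=mb+b/\rho_2+\rho_2/m-3b^{2/3}\ .
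\end{split}
\end{equation}
Hence
\begin{equation}
c\ge\frac1{mn}-y+q\,(y-\Delta_1)+p\,(y-\Delta_2)\ .
\label{bound}
\end{equation}
This is to be compared with the identity, valid for $y\le m^{-2}$ and $\rho=\rho(y)$,
\begin{equation}
\Phi(y)=\frac1{mn}-y+q(\rho)\,(y-\rho/n)\ .
\label{ident}
\end{equation}
In particular, take $a=0$, $b=m^{-3}$, $\rho_1=\rho$ and $\rho_2=1/m$. Then $p=0$ and the condition at $b$ is not used. As (\ref{bound}) did not require $c<1$, we obtain for every $u$ and $x\ge0$
\begin{equation}
\max\Big\{H(0,u),\ \max_{v\le m^{-3}}H(v,u)-x\Big\}\ge\Phi(x)\ ,
\label{frozen}
\end{equation}
the case $x>m^{-2}$ being trivial.

For general $a$ and $b$, define $y_1$ by $\Phi(y_1)=1$. By (\ref{ident}), $y_1\ge\ell^2/mn$. Raising $y$ preserves (\ref{pass}), so we may assume $y\ge y_1$. We take $\rho_2=\sqrt{mb}$, after replacing $b$ by $m^{-3}$ if it is larger, which is harmless because then $p=0$. Let $z^2=mb^{1/3}$. By (\ref{long}) and $b\ge1$ we have $\max(m,\frac12)\le z^2\le1$. It follows that $\rho_2^2=z^6/m^2\ge\max(m,\frac12)\ge n^{-2}$ and that $\rho_2^3\le b$. Also $\rho_2^3\ge a$, since either $\rho_2=1/m$ or $\rho_2^3\ge mb/n>a$. With this choice
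\begin{equation}
m^2\Delta_2=z^6-3z^4+2z^3\ ,
\end{equation}
which decreases with $z$ in our range, its derivative being $6z^2(z-1)(z^2+z-1)$.

We need two bounds on $\Delta_2$. First, $\Delta_2\le\rho_2^2$, because $z>2/3$. Second, $\Delta_2\le y_1$. For $\ell\le\frac12$ the worst case is $z^2=m$, where $\Delta_2\le\ell^2/mn$ reduces to $(z^2+z-1)^2\ge0$. For $\ell>\frac12$ it is $z^2=\frac12$, where $m^2\Delta_2=2^{-1/2}-\frac58<\frac1{12}$, so it suffices to check that $\Phi(1/12m^2)\ge1$. On the second branch of (\ref{Phi}) this quantity is at least $2(1-12^{-1/2})^2>1$. The first branch applies only if $\ell<0.56$, and there the condition is $\ell^2m/n\ge\frac1{12}$. This holds with equality at $\ell=\frac12$, and the l.h.s.\ increases for $\ell<0.6$.

Now let $\tilde y=\min(y,\rho_2^2)$, $\rho=\rho(\tilde y)$ and $\rho_1=\max(\rho,a^{1/3})$. If $\tilde y<y$, then $\rho_1=\rho_2$ and $p+q=1$, so in all cases $y$ may be replaced by $\tilde y$ in (\ref{bound}). The last term there is nonnegative by the two bounds above. If $\rho_1=\rho$, then
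\begin{equation}
\Delta_1-\rho/n=a^{2/3}\big(na^{1/3}+a^{1/3}/\rho-3\big)\le0\ .
\end{equation}
If instead $\rho_1=a^{1/3}>\rho$, then $\tilde y=y\ge\ell^2$, $\rho\ge\ell$ and $q(\rho_1)\ge q(\rho)\ge0$, while
\begin{equation}
\Delta_1=\frac{\rho_1(n\rho_1-1)^2}{n}\le\frac{\ell^2}{n}\le\min(y,\rho/n)\ .
\end{equation}
In both cases (\ref{bound}) and (\ref{ident}) give $c\ge\Phi(\tilde y)\ge\Phi(y)$, and (\ref{land}) is proved.

The second step is the {\it upper bound} on $P$. Fix a small $\eta$, to be sent to zero after $N\to\infty$. Let $\bar u$ be $u$ averaged over blocks of volume $\eta$, and $\bar H=H(v,\bar u)$. At fixed $v$ in equilibrium, $\bar H$ equals $F(v)+O(\eta)$ plus $1/2N$ times a chi-square variable with $L/\eta$ degrees of freedom. Summing over $v$,
\begin{equation}
\pi(\bar H\ge c)\le e^{-N[c-O(\eta)]}\ .
\label{tail}
\end{equation}
Since $\nu\le\pi$ and $\pi$ is stationary, the law of the process is bounded by $\pi$ at all times.

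Cut the time $t=\tau_0e^{Nx}$ into slots of length $\tR e^{-\eta N}$. By (\ref{ou}), each $u_i$ is a stationary Ornstein-Uhlenbeck process plus a term whose speed is at most $1/\tR$. Thus no $u_i$ moves by more than $\eta$ within a slot, except with a probability smaller than any exponential in $N$, which we shall call negligible. Let $y'=\min(x,y)$. There are $e^{N[x-y'+O(\eta)]}$ slots, and jumps occur at a rate of at most $2/\tau_0$. By (\ref{tail}), except with probability
\begin{equation}
e^{-N[c+y'-x-O(\eta)]}\ ,
\label{except}
\end{equation}
we have $\bar H<c$ at the start of every slot and $\bar H<c+y'$ before every jump. Suppose that such a history reaches $L$.

If $x<y$ there is a single slot, and we apply (\ref{frozen}) to the initial $\bar u$. This gives $c\ge\Phi(x)-O(\eta)$ for $\ell<1$. For $\ell\ge1$, Eq.~(\ref{largeL}) excludes the history for any given $c$ once $L$ is large.

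If $x>y$, take $c<1$ and consider the last slot before $\tN$ that starts from a size $a\le1$. Let $b>1$ be the size at its end, or $b=L$ if $L$ is reached first. The field $\bar u$ at the start of this slot satisfies (\ref{pass}) up to $O(\eta)$. When $b=L$, the condition at $b$ follows from (\ref{largeL}) if $\ell<1$, and the case cannot occur if $\ell\ge1$. Thus $c\ge\min\{1,\Phi(y)\}-O(\eta)$.

In both cases, for any smaller $c$ nucleation requires the exceptional event. Then (\ref{except}) is the upper bound on $P$ claimed in (\ref{main}).

The third step is the {\it lower bound} on $P$. Let $\cD(\phi)=-\int\phi\,{\cal L}\phi\,d\pi$ be the Dirichlet form of the generator ${\cal L}$. Suppose that every $\phi$ vanishing at $v=L$ obeys
\begin{align}
\int\phi^2d\pi&\le Q\Big[\tau\cD(\phi)+\int\phi^2d\nu\Big]\ ,\label{Q}\\
\int\phi^2d\nu&\le R\,\cD(\phi)\ ,\label{R}
\end{align}
where $Q\ge1$ and $R/\tau\ge1$ are at most exponential in $N$. Put $t_1=2N^2QR$ and $t_2=N^2Q\tau$. The process absorbed at $L$ has lowest eigenvalue at least $1/2QR$, and the mass of $\pi$ is $e^{O(N)}$. Hence $1-P(t_1)\le e^{O(N)-N^2}$ is negligible.

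To reach shorter times, mark the trajectory at rate $1/\tau$ whenever $v=0$. By (\ref{Q}) and the same eigenvalue argument, surviving for a time $t_2$ without a mark has negligible probability. For $t\ge2t_2$, divide $[0,t_1]$ into intervals of length $t/2$. Nucleation in any interval after the first must follow, within a time $t$, a mark made during the time $t_2$ preceding that interval. The intensity of marks is bounded by $\nu/\tau$, so each interval contributes at most $(t_2/\tau)P(t)$ to $P(t_1)$. Summing,
\begin{equation}
P(t)\ge\frac{\min(1,t/R)}{CQ^2}\qquad(t\ge2t_2)\ .
\label{low}
\end{equation}
Here and below $C$ denotes a factor polynomial in $N$.

We verify (\ref{Q}) and (\ref{R}) by the standard method of paths \cite{holley}. For $\ell<1$, let $U$ be the set of fields with $|\int_0^v(u-u_\rho)\,dw|\le\eta$ at all sizes $v$. Its translate centred at zero is symmetric, and has probability $1-o(1)$ by Kolmogorov's inequality. A Gaussian shift and Jensen's inequality then give $\nu(U)\ge[1-o(1)]\,e^{-NI(\rho)}$.

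Freeze a field $u\in U$. Up to $O(\eta)$, the profile $H(v,u)-H(0,u)$ is a single hump of height $\rho^2$. Write $\phi(v)$ as a sum of increments running downhill, to $0$ or to $L$, and use Schwarz's inequality. This proves (\ref{Q}) for the frozen chain, with $\tau=\tau_0$ and $Q=e^{O(\eta)N}$. Summing from $0$ to $L$ proves (\ref{R}) with $R=\tau_0e^{N[\rho^2+O(\eta)]}$.

For $x<y$ the true field stays above $u(t{=}0)-\eta$, except with negligible probability. Attachment rates increase with $u$ and detachment rates decrease, so the nucleus can be coupled to stay at least as large as in the chain frozen at $u(t{=}0)-\eta$. The shift changes the profile only by $O(\eta)$. Taking $\rho=\rho(x)$, Eq.~(\ref{low}) gives $P\ge e^{-N[\Phi(x)+O(\eta)]}$. If $x>m^{-2}$, then $u_\rho=0$, $\nu(U)\to1$ and $t>t_1$, so $P\to1$.

For $x>y$ we use the full dynamics. Let $\phi_v$ and ${\rm Var}_v\phi$ be the equilibrium mean and variance of $\phi$ at size $v$. The spectral gap of (\ref{ou}) gives
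\begin{equation}
\sum_v\pi_v{\rm Var}_v\phi\le\tR\cD(\phi)\ .
\label{gap}
\end{equation}
The laws of $u$ at neighbouring sizes $v,v'$ differ by a unit shift of one Gaussian variable, so their overlap is a positive constant. Split $\phi_v-\phi_{v'}$ into $\phi_v-\phi(v,u)$, $\phi(v,u)-\phi(v',u)$ and $\phi(v',u)-\phi_{v'}$, and integrate its square against $\min[\pi(v,u),\pi(v',u)]$. The middle term is bounded by $\tau_0\cD$ and the others by (\ref{gap}), whence
\begin{equation}
\min(\pi_v,\pi_{v'})\,(\phi_v-\phi_{v'})^2\le C\tR\cD(\phi)\ .
\end{equation}
Since $F$ is a single hump of unit height, the same sums of increments prove (\ref{Q}) and (\ref{R}) with $\tau=\tR$, $Q=C$ and $R=C\tR e^N$. This is the creeping route. For $\ell<1$ we also have
\begin{equation}
\nu(U)\,\phi_0^2\le2\,{\rm Var}_0\phi+2\int_U\phi^2d\nu\ .
\end{equation}
The last integral is at most $\tau_0e^{N[\rho^2+O(\eta)]}\cD(\phi)$, by the frozen estimate at each $u\in U$. With $\rho=\rho(y)$ we may therefore take $R=\tR e^{N[\Phi(y)+O(\eta)]}$. Using the smaller $R$ in (\ref{low}) and in $t_1$ completes the proof of (\ref{main}).

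What does this imply for a sample of given volume? As in CNT, we treat it as $e^{Ns}$ independent cells. The smallest sample, which CAL use to define the metastability limit, has $s=0$. The survival probability is $(1-P)^{e^{Ns}}$, so the first crystal appears when $\Psi$ falls to $s$. Let $x_s$ be the smallest $x\ge0$ with $\Phi(x)\le s$. It is infinite for $\ell\ge1$, while for $\ell<1$
\begin{equation}
x_s=\begin{cases}
\dfrac{\big[1-\sqrt{2\ell(1-\ell)s}\,\big]^2}{(1-\ell)^2}\ , & s\le\dfrac{2\ell}{mn^2}\ ,\\[3mm]
\Big(\dfrac1{1-\ell^2}-s\Big)_+\ , & \text{otherwise}\ .
\end{cases}
\label{xs}
\end{equation}
With probability tending to one, and up to factors $e^{o(N)}$, the nucleation time of the sample is
\begin{equation}
\tN\sim\begin{cases}
\tR\,e^{N(\min\{1,\Phi(y)\}-s)_+}\ , & y\le x_s\ ,\\
\tau_0\,e^{Nx_s}\ , & y>x_s\ .
\end{cases}
\label{tauN}
\end{equation}
This formula replaces Eq.~(\ref{cal}). It has three regimes. For $s<\min\{1,\Phi(y)\}$ the liquid is metastable, with $\tN\gg\tR$. For $y>x_s$ it is beyond the spinodal, with $\tN\ll\tR$. For $1<s<\Phi(y)$ crystallization has to wait for the liquid to flow, and $\tN\sim\tR$. Logarithmic accuracy does not order the two times in this last regime, which does not occur in the smallest sample.

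We can now decide whether a spinodal exists. For $\lambda<1$, $x_s$ stays finite as $T\to T_{\rm k}$ while $y$ diverges, so the regime $\tN\ll\tR$ is always reached. For $\lambda\ge1$ we have $\ell\ge1$ at every temperature, and that regime is never reached, whatever the volume. Therefore
\begin{equation}
\lambda_c=1\ .
\end{equation}
For $\lambda\ge1$ and $s=0$, Eq.~(\ref{tauN}) reduces at every $T>T_{\rm k}$ to
\begin{equation}
\tN\sim\tR\,\exp(\Delta G_0/k_{\rm B}T)\ .
\label{turn}
\end{equation}
Elasticity thus restores Turnbull's form \cite{turnbull}, with a viscous prefactor and the bare barrier, however strongly diffusion has decoupled from viscosity.

CAL noted that $\tN$ diverges at $T_{\rm k}$ for $\lambda>1$, but they still found a spinodal for $1<\lambda<1/f(1)$. Equation (\ref{turn}) shows that these liquids are metastable by an exponential margin. The difference is easy to trace. At large $N$, Eq.~(\ref{cal}) gives $f(\tN/\tR)=(1-y^{-1/2})/\ell$ throughout the range $1<y<x_0$. The ratio $\tN/\tR$ is then of order one, and $1/f(1)$ arises from comparing prefactors. In that whole range Eq.~(\ref{tauN}) gives instead $\tN/\tR\sim e^{N\min\{1,\Phi(y)\}}$.

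How long must one wait to see the spinodal when $\lambda<1$? It lies at $y=x_s$, so that $\tau_{\rm sp}\sim\tau_0e^{Nx_s}$. In the smallest sample the barrier is that of a solid, $\Delta G_0/(1-\ell)^2$. Larger samples contain better sites, and $x_s$ drops by an amount proportional to $\sqrt s$, much faster than under the usual $1/V$ scaling. That scaling is recovered on the second branch of (\ref{xs}), with the effective barrier
\begin{equation}
\Delta G_{\rm eff}=\frac{\Delta G_0}{1-\ell^2}\ .
\end{equation}
Frozen stresses cancel the elastic penalty to first order in $\ell$. At $\ell=1/2$ the barrier is $\frac43\Delta G_0$ instead of $4\Delta G_0$.

How general are these results? The proof used the Boltzmann weight of $(v,u)$, the slowness of $u$, and the gap (\ref{gap}). All three hold if the stress relaxation function is any finite sum of exponentials, with moduli $G_j$ and times proportional to $\tR$. In that case $\gamma=\sum_jG_j\gamma_j/G_\infty$, and the differences $\gamma_j-\gamma$ are independent of $(v,u)$ in equilibrium. Unlike $1/f(1)$, the threshold is thus independent of the shape of the relaxation. We have also let the crystal flow like the liquid. This enters only through (\ref{gap}), which is not needed for the lower bounds on $\tN$ or for the location of the spinodal.

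Nor do other shapes offer a lower pass. By the isoperimetric and rearrangement inequalities \cite{lieb}, the free energy does not increase if the nucleus is replaced by a centred ball of equal volume and $u$ by the symmetric decreasing rearrangement of $|u|$. Hence (\ref{land}) and (\ref{frozen}) hold along any family of shapes whose volume varies continuously. On the other hand, we retain the sharp interface and the linear elasticity of \cite{cal}. We have not included stress release by cavitation or fracture, or other kinds of glassy heterogeneity \cite{wolynes}, and we have not computed prefactors.

To summarize, we have solved classical nucleation in a fluctuating viscoelastic liquid to logarithmic accuracy. If the misfit energy is smaller than the maximum drive to crystallization, a kinetic spinodal exists, at the relaxation time fixed by (\ref{xs}). Otherwise there is none, and a small sample survives for exponentially many relaxation times at every temperature above $T_{\rm k}$. Within this theory, crystallization cannot resolve Kauzmann's paradox in such a liquid.

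\begin{thebibliography}{99}
\bibitem{kauzmann} W. Kauzmann, Chem. Rev. {\bf 43}, 219 (1948).
\bibitem{turnbull} D. Turnbull, Contemp. Phys. {\bf 10}, 473 (1969).
\bibitem{tanaka} H. Tanaka, Phys. Rev. E {\bf 68}, 011505 (2003).
\bibitem{saika} I. Saika-Voivod, R. K. Bowles, and P. H. Poole, Phys. Rev. Lett. {\bf 103}, 225701 (2009).
\bibitem{cal} A. Cavagna, A. Attanasi, and J. Lorenzana, Phys. Rev. Lett. {\bf 95}, 115702 (2005); arXiv:cond-mat/0506026.
\bibitem{pedestrians} A. Cavagna, Phys. Rep. {\bf 476}, 51 (2009).
\bibitem{schmelzer} J. W. P. Schmelzer, R. M\"uller, J. M\"oller, and I. S. Gutzow, J. Non-Cryst. Solids {\bf 315}, 144 (2003).
\bibitem{lattice} A. Attanasi, A. Cavagna, and J. Lorenzana, arXiv:cond-mat/0605382.
\bibitem{dyre} J. C. Dyre, arXiv:cond-mat/0612671.
\bibitem{wolynes} J. D. Stevenson and P. G. Wolynes, J. Phys. Chem. A {\bf 115}, 3713 (2011); M. Brown and P. Wolynes, arXiv:2611.08667.
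\bibitem{karpov} V. G. Karpov and D. W. Oxtoby, Phys. Rev. B {\bf 54}, 9734 (1996).
\bibitem{sear} R. P. Sear, Phys. Rev. E {\bf 70}, 021605 (2004).
\bibitem{yao} L. Yao and R. L. Jack, arXiv:2310.08480.
\bibitem{gating} N. Agmon and J. J. Hopfield, J. Chem. Phys. {\bf 78}, 6947 (1983); H. Sumi and R. A. Marcus, J. Chem. Phys. {\bf 84}, 4894 (1986); A. M. Berezhkovskii and V. Yu. Zitserman, Chem. Phys. Lett. {\bf 158}, 369 (1989).
\bibitem{fratzl} P. Fratzl, O. Penrose, and J. L. Lebowitz, J. Stat. Phys. {\bf 95}, 1429 (1999).
\bibitem{holley} R. Holley and D. Stroock, Commun. Math. Phys. {\bf 115}, 553 (1988).
\bibitem{lieb} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Chap. 3.
\end{thebibliography}

\end{document}
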